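\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\IM}{\mathit{IM}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}

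\begin{document}

\title[Schur-finiteness conjecture for fibrations]{Schur-finiteness conjecture\\ for fibrations with constant Chow groups\\ and for arbitrary quadric fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tabuada related the Schur-finiteness conjecture for a quadric fibration with simple degeneration to the conjecture for certain double covers. We extend his theorem, as an equivalence and in every characteristic, to all proper morphisms $X\to B$ with $X$ smooth whose fibers have constant Chow groups in an explicit range. This covers quadric fibrations with arbitrary corank and discriminant, and families of du Val del Pezzo surfaces of every degree. We also treat singular and non-flat quadric fibrations. Finally, we prove in characteristic zero that the conjecture for smooth complete intersections of $m$ odd-dimensional quadrics is equivalent to the conjecture for all varieties of dimension $\leq m-2$.
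\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Schur-finiteness conjecture}
Fix a perfect field $k$. Schemes are separated and of finite type over $k$. Motives and Chow groups have rational coefficients, and $N\{a\}$ means $N(a)[2a]$. An object $N$ of Voevodsky's category $\DM_{\mathrm{gm}}(k)_\bbQ$ is \emph{Schur-finite} if $S_\lambda(N)=0$ for some partition $\lambda$; see \cite[\S1]{Deligne}. For a scheme $X$, consider:

\smallskip
{\bf Conjecture} $\rS(X)$: The motive with compact support $M^c(X)$ is Schur-finite.
\smallskip

For smooth $X$ this is equivalent, by duality, to the usual conjecture on $M(X)$. If $X$ carries an involution, $\rS^-(X)$ denotes the conjecture for the anti-invariant part of $M^c(X)$. We write $\rS_n$ for the conjecture for all schemes of dimension $\leq n$, and $+$ for the conjunction of conjectures. Guletskii \cite{Guletskii} and Mazza \cite{Mazza} proved $\rS_1$.

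Let $Q\to B$ be a flat quadric fibration of relative dimension $d-2$. Suppose that $B$, $Q$ and the discriminant $D$ are smooth, and that no fiber has corank $\geq 2$. For $d$ even, Tabuada \cite[Thm.~1.1]{Tabuada} proved that $\rS(Q)\Leftrightarrow \rS(B)+\rS(\widetilde B)$, where $\widetilde B$ is the discriminant cover. For $d$ odd and $\mathrm{char}(k)\neq2$, he proved that $\rS(Q)$ follows from the conjecture for all affine opens $V\subset B$ and all Galois double covers of the schemes $D\cap V$.

We obtain an equivalence for both parities and in all characteristics. It needs no assumption on the corank or on the discriminant, and the fibers need not be quadrics. We do not prove $\rS(Q)$ itself in general. By Theorem \ref{thm:intersection}, in characteristic zero that would amount to the whole Schur-finiteness conjecture.

\subsection*{Fibrations with constant Chow groups}
Let $F$ be a scheme over an algebraically closed field $K$. We call $\CH_i(F)$ \emph{constant} if $\CH_i(F)\to\CH_i(F_L)$ is onto for every algebraically closed field $L\supset K$. Let $f\colon X\to B$ be proper, with $X$ smooth and equidimensional. For a point $b\in f(X)$, closed or not, put $e_b:=\dim X_b$ and $c_b:=\dim X-\dim\overline{\{b\}}$. Our hypothesis on the geometric fibers is:
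\begin{equation}\tag{C}\label{eq:C}
\CH_i(X_{\bar b})\text{ is constant for all $b\in f(X)$ and all $i$ with }c_b-e_b\leq i<c_b/2 .
\end{equation}
It holds if every geometric fiber is a proper image of a scheme paved by affine spaces. It is vacuous if $f$ is semismall. For a flat family of surfaces it concerns only $\CH_0$ of the generic fiber and $\CH_1$ of the fibers in codimension one.

The double covers in Tabuada's theorem get replaced by \emph{intersection motives} $\IM(Z,\rho)$, defined in \S\ref{sec:IM}. Here $Z$ is an integral scheme and $\rho$ is an Artin representation of its function field, that is, a finite-dimensional continuous Galois representation over $\bbQ$. When it exists, $\IM(Z,\rho)$ depends only on $(Z,\rho)$ and is a summand of the motive of a smooth scheme of dimension $\dim Z$. If $\rho$ is the permutation representation of a smooth finite cover $Y\to Z$, then $\IM(Z,\rho)=M(Y)$. Let $\rS(Z,\rho)$ be the conjecture that $\IM(Z,\rho)$ is Schur-finite.

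\begin{theorem}\label{thm:main}
Let $f\colon X\to B$ be a proper morphism satisfying \eqref{eq:C}, with $X$ smooth and equidimensional and $B$ arbitrary. There are finitely many integral closed subschemes $Z_j\subset B$, irreducible Artin representations $\rho_j$ of $k(Z_j)$ and integers $a_j$ such that the motives $\IM(Z_j,\rho_j)$ exist and
$$M(X)\simeq\bigoplus_j \IM(Z_j,\rho_j)\{a_j\}.$$
If $b$ is the generic point of $Z_j$, then $\rho_j$ occurs in both $\CH_{a_j}(X_{\bar b})$ and $\CH_{c_b-a_j}(X_{\bar b})$. We have the equivalence $\rS(X)\Leftrightarrow\{\rS(Z_j,\rho_j)\}_j$.
\end{theorem}

Motives of smooth curves are Kimura-finite \cite[Prop.~5.7]{Mazza}, so we obtain:

\begin{corollary}
In Theorem \ref{thm:main}, $\rS_{\dim B}$ implies $\rS(X)$. If $\dim B\leq1$, then $\rS(X)$ holds and $M(X)$ is even Kimura-finite.
\end{corollary}

\subsection*{Quadric fibrations}
Let $B$ be any scheme, and $E$ a vector bundle of rank $d\geq2$ on $B$ with a quadratic form taking values in a line bundle $\mathcal L$. We call the projection $q\colon Q\to B$ of the zero scheme $Q\subset\bbP(E)$ a \emph{quadric fibration}; it need not be flat. The \emph{corank} at $b\in B$ is the dimension of the radical of the quadratic form over $\overline{k(b)}$, and the \emph{rank} is $d$ minus the corank.

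For $r$ even, let $B_r\subset B$ be the reduced locally closed subscheme where the rank is $r$. The two families of maximal linear subspaces of the fibers define an \'etale double cover $\widetilde B_r\to B_r$. For $r=0$ we take the trivial cover. When $B$ is smooth, we call an integral closed subscheme $Z\subset B$ \emph{relevant} if, at its generic point, the rank is even and the corank equals $\codim Z$. The double cover then defines a character $\epsilon_Z$ of order $\leq 2$.

\begin{theorem}\label{thm:quadric}
Let $q\colon Q\to B$ be any quadric fibration, in any characteristic.
\begin{itemize}
\item[(i)] We have $\rS(Q)\Rightarrow\rS(B)$ and $\rS(B)+\{\rS^-(\widetilde B_r)\}_{r\text{ even}}\Rightarrow\rS(Q)$. The second implication is an equivalence if at most one $B_r$ is non-empty, or if every $B_r$ has dimension $\leq2$.
\item[(ii)] Suppose that $q$ is flat, that $B$ and $Q$ are smooth, and that $B$ is connected. Then there are finitely many relevant $Z$, and
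$$M(Q)\simeq\bigoplus_{i=0}^{d-2}M(B)\{i\}\ \oplus\bigoplus_{Z\text{ relevant}}\IM(Z,\epsilon_Z)\Big\{\frac{d-2+\codim Z}{2}\Big\}.$$
Hence $\rS(Q)\Leftrightarrow\rS(B)+\{\rS(Z,\epsilon_Z)\}_{Z\text{ relevant}}$.
\end{itemize}
\end{theorem}

Item (i) contains Tabuada's theorem, without its smoothness assumptions. If $d$ is even and the corank is $\leq1$, only $B_d$ occurs, and $M^c(\widetilde B)\simeq M^c(B)\oplus M^c(\widetilde B_d)^-$. If $d$ is odd and the corank is $\leq2$, we get $\rS(Q)\Leftrightarrow\rS(B)+\rS^-(\widetilde B_{d-1})$; in Tabuada's setting the right-hand side follows from his hypotheses by Mayer--Vietoris. Item (i) and $\rS_1$ also give:

\begin{corollary}[Over curves and surfaces]
Let $q\colon Q\to B$ be any quadric fibration. If $\dim B\leq1$, then $\rS(Q)$ holds. If $\dim B=2$ and the rank is odd at the generic points of $B$, then $\rS(Q)\Leftrightarrow\rS(B)$.
\end{corollary}

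In low dimension, item (ii) can be expressed with smooth schemes alone. In characteristic zero and for $Z$ relevant, let $\widehat Z$ be any equivariant resolution of the normalization of $Z$ in the quadratic \'etale algebra defined by $\epsilon_Z$.

\begin{corollary}[Over threefolds and fourfolds]\label{cor:threefolds}
Let $q$ be as in Theorem \ref{thm:quadric}(ii), with $\mathrm{char}(k)=0$. If $d$ is even and $\dim B\leq3$, then $\rS(Q)\Leftrightarrow\rS(\widehat B)$. If $d$ is odd and $\dim B\leq4$, then $\rS(Q)\Leftrightarrow\rS(B)+\{\rS^-(\widehat Z)\}$, where $Z$ runs over the relevant divisors.
\end{corollary}

\begin{remark}[Related work]
For smooth projective $Q$ and $B$, Vial \cite{Vial} and Bouali \cite{Bouali} described the Chow motive of $Q$ through varieties of dimension $\leq\dim B$. Decompositions as in Theorem \ref{thm:main} are predicted by a conjecture of Corti and Hanamura \cite{CH}. They were constructed by de Cataldo and Migliorini \cite{dCM} for semismall maps. Cavicchi, D\'eglise and Nagel \cite{CDN} constructed them for smooth families with Tate fibers, and in characteristic zero for quadric bundles which are regular or have normal crossing discriminant. Their treatment of singular fibers uses Wildeshaus's intermediate extensions \cite{Wildeshaus} and requires a well-behaved stratification.

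We borrow Wildeshaus's definition and his method of lifting idempotents, the role of intersection forms from \cite{dCM2}, and the argument of Bloch and Srinivas \cite{BS}. We avoid stratifications by working at one point of $B$ at a time. We do not claim that, under \eqref{eq:C} alone, the summands realize to intersection cohomology.
\end{remark}

\subsection*{Intersections of quadrics}
By an \emph{intersection of $m$ quadrics} we mean the zero scheme $Y\subset\bbP^{d-1}$ of any $m$ quadratic forms. Its \emph{generic rank} is the rank of their generic linear combination.

\begin{theorem}\label{thm:intersection}
Let $m\geq2$. In each item, the statements (a), (b), (c) are equivalent. Statement (a) is over $\bbC$, while (b) and (c) are over all fields of characteristic zero.
\begin{itemize}
\item[(i)] The Schur-finiteness conjecture holds for:
\begin{itemize}
\item[(a)] all smooth complete intersections of $m$ quadrics in projective spaces of even dimension;
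\item[(b)] all intersections of $m$ quadrics of odd generic rank;
\item[(c)] all schemes of dimension $\leq m-2$.
\end{itemize}
\item[(ii)] The Schur-finiteness conjecture holds for:
\begin{itemize}
\item[(a)] all smooth complete intersections of $m$ quadrics;
\item[(b)] all intersections of $m$ quadrics;
\item[(c)] all affine hypersurfaces $y^2=f(x_1,\dots,x_{m-1})$.
\end{itemize}
\end{itemize}
Moreover, over every perfect field, $\rS(Y)$ holds for all intersections of two quadrics and for all intersections of three quadrics of odd generic rank.
\end{theorem}

The last assertion removes the smoothness and corank assumptions from \cite[Cor.~1.6]{Tabuada}. The equivalences identify the next cases. Three even-dimensional quadrics amount to all double planes, and four odd-dimensional quadrics amount to all surfaces. Letting $m$ vary, the whole conjecture in characteristic zero reduces to smooth complete intersections of quadrics. The model for this is Ayoub's reduction to smooth hypersurfaces by nearby cycles \cite[\S5]{Ayoub2}.

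\subsection*{Families of du Val del Pezzo surfaces}
Our last result applies to du Val del Pezzo surfaces of every degree, in every characteristic.

\begin{theorem}\label{thm:Pezzo}
Let $f\colon T\to B$ be proper and flat, with $T$ smooth and $B$ connected. Suppose that the geometric fibers are integral rational surfaces. Let $\nu$ be the Galois representation on $\CH_1$ of the geometric generic fiber. Then
$$M(T)\simeq M(B)\oplus\IM(B,\nu)\{1\}\oplus M(B)\{2\},$$
and so $\rS(T)\Leftrightarrow\rS(B)+\rS(B,\nu)$.
\end{theorem}

\begin{remark}
Suppose that the generic fiber is a smooth sextic del Pezzo surface. Then $\nu\oplus\bbQ$ is the permutation representation on its three conic classes and its two twisted cubic classes. If the corresponding normal covers $Z_2$ and $Z_3$ of $B$ are smooth, then $\IM(B,\nu)\oplus M(B)\simeq M(Z_2)\oplus M(Z_3)$. This gives the equivalence of \cite[Thm.~1.7]{Tabuada} together with a formula for $M(T)$; compare \cite[Rem.~1.9]{Tabuada}.
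\end{remark}

\section{Preliminaries}

\subsection*{Motives over a base}
Let $\DM(S)$ be the category of constructible Beilinson motives over $S$, with its six operations \cite{CD}. For a perfect field $K$ it is the rigid category $\DM_{\mathrm{gm}}(K)_\bbQ$. Structure morphisms to the base field are denoted by $p$. The motives $h(X):=p_*\one$ and $h_c(X):=p_!\one$ are dual to $M(X)$ and $M^c(X)$. Put $\omega_X:=p^!\one$; this is $\one\{n\}$ when $X$ is smooth of pure dimension $n$.

We use \emph{continuity}: for $S$ integral, $\DM(k(S))$ is the $2$-colimit of the categories $\DM(U)$ over dense opens $U\subset S$. Pull-back along a field extension is conservative, and it is an equivalence if the extension is purely inseparable. Thus residue fields may be replaced by their perfect closures, and $\rS(X)$ is insensitive to extension of $k$. By continuity and localization, isomorphisms in $\DM(S)$ are detected at geometric points. For a prime $\ell\neq\mathrm{char}(k)$, the $\ell$-adic realization $\DM(S)\to D^b_c(S_{\bar k},\bbQ_\ell)$ commutes with the six operations \cite[\S7.2]{CD2}.

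\subsection*{Weights}
The categories $\DM(S)$ carry weight structures \cite{Hebert,Bondarko}, with hearts $\Chow(S)$. The heart contains $g_*\one\{a\}$ whenever $g\colon Y\to S$ is proper and $Y$ is smooth. The functors $g^*$ preserve weights $\leq0$, and the functors $g^!$ preserve weights $\geq0$. If $M$ has weights $\leq0$ and $N$ has weights $\geq0$, then $\Hom(M,N[1])=0$. For such $M$ and $N$, and for a closed immersion $i$ with open complement $j$, localization therefore gives an exact sequence
\begin{equation}\label{eq:exact}
\Hom(i^*M,i^!N)\to\Hom(M,N)\to\Hom(j^*M,j^*N)\to0 .
\end{equation}

\subsection*{Cycles}
For proper morphisms $g_1\colon Y_1\to S$ and $g_2\colon Y_2\to S$, base change and the comparison of Borel--Moore homology with Chow groups give
\begin{equation}\label{eq:cycles}
\Hom(g_{1*}\one,\,g_{2*}\omega_{Y_2}\{-c\})\simeq\CH_c(Y_1\times_SY_2).
\end{equation}
This is compatible with proper push-forward in $Y_1$ and in $Y_2$; see \cite{Jin}. Recall that push-forward along a proper surjection is onto on rational Chow groups, and that every reduced scheme has a smooth alteration \cite{deJong}.

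A \emph{pure Artin--Tate motive} over a field is a finite sum of motives $\rho\{a\}$, where $\rho$ is an Artin representation viewed as a motive. These motives form a semisimple abelian category with finite-dimensional $\Hom$-spaces. We call a morphism \emph{elementary} if it factors through one of them. Elementary morphisms form a two-sided ideal.

\subsection*{Schur-finite motives}
The Schur-finite objects of $\DM(k)$ form a thick triangulated subcategory, closed under twists, tensor products and duals \cite{Deligne,Guletskii,Mazza}. In particular, for $Z\subset X$ closed, any two of $\rS(X)$, $\rS(Z)$, $\rS(X\setminus Z)$ imply the third.

\section{Intersection motives}\label{sec:IM}
Let $Z$ be integral with generic point $\eta$, and let $\rho$ be an irreducible Artin representation of $k(Z)$. Following \cite{Wildeshaus}, a \emph{minimal extension} of $\rho$ is an object $I(Z,\rho)\in\Chow(Z)$ with generic stalk $\rho$, such that every endomorphism vanishing at $\eta$ is nilpotent. We extend the notation additively to reducible $\rho$, and put
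$$\IM(Z,\rho):=(p_*I(Z,\rho))^\vee .$$
If $Z$ is closed in $B$, we regard $I(Z,\rho)$ as an object of $\Chow(B)$.

\begin{proposition}\label{prop:IM}
Let $g\colon Y\to Z$ be proper and generically finite, with $Y$ smooth and every component of $Y$ dominating $Z$.
\begin{itemize}
\item[(i)] If $I(Z,\rho)$ exists, it is unique up to isomorphism. It is a summand of every $N\in\Chow(Z)$ such that $\rho$ is a summand of $N_\eta$.
\item[(ii)] If $g$ is finite, then $g_*\one= I(Z,\bbQ[Y_{\bar\eta}])$.
\item[(iii)] If $N$ is a summand of $g_*\one$ with $N_\eta=0$, then $p_*N$ is a summand of $h(W)\{-1\}$ for some smooth $W$ of dimension $\leq\dim Z-2$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) We may assume that $\rho$ is irreducible; write $I=I(Z,\rho)$. By \eqref{eq:exact} and continuity, morphisms $\rho\to N_\eta\to\rho$ with composite the identity extend to morphisms $I\to N\to I$. Their composite is unipotent, so $N\simeq I\oplus N'$. If $N$ is also a minimal extension of $\rho$, the projector onto $N'$ vanishes at $\eta$. It is then nilpotent, hence zero.

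(ii) Put $z=\dim Z$. The scheme $Y\times_ZY$ has dimension $z$, and its $z$-dimensional components dominate $Z$. By \eqref{eq:exact} and \eqref{eq:cycles}, restriction to $\eta$ is bijective on $\End(g_*\one)$. The claim follows.

(iii) Choose a dense affine open $V\subset Z$ with $N|_V=0$. The complement $\Delta$ of $g^{-1}(V)$ has pure dimension $z-1$. Let $\Delta'\to\Delta$ be a smooth alteration, and let $H\in\Chow(Z)$ be the direct image of $\one_{\Delta'}$. By \eqref{eq:exact} and \eqref{eq:cycles}, the projector $\pi$ onto $N$ comes from $\CH_z(\Delta\times_Z\Delta)$, hence from $\CH_z(\Delta'\times_Z\Delta')$. So it factors as
$$g_*\one\to H\to H\{-1\}\to g_*\one .$$
Therefore $\pi=\pi^2$ factors through a morphism $H\{-1\}\to H$. By \eqref{eq:cycles} this morphism is the class of a $(z-2)$-cycle on $\Delta'\times_Z\Delta'$. Let $W$ be a smooth alteration of the support of that cycle. The class is pushed forward from $W\times_Z\Delta'$, so the morphism factors through the direct image of $\one_W\{-1\}$. Now apply $p_*$.
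\end{proof}

For irreducible $\rho$, apply (i) to a smooth alteration $Y\to Z$ which trivializes $\rho$. This shows that $\IM(Z,\rho)$ is a summand of $M(Y)$. In particular $\rS_{\dim Z}\Rightarrow\rS(Z,\rho)$.

We turn to existence. Let $M\in\Chow(B)$ and let $i\colon Z\to B$ be a closed subset. The adjunction morphisms $i_*i^!M\to M\to i_*i^*M$ compose to give $\iota\colon i^!M\to i^*M$. Define a non-unital $\bbQ$-algebra by
$$J_Z(M):=\Hom(i^*M,i^!M),\qquad x\cdot y:=x\circ\iota\circ y .$$
For $Z'\subset Z$, the natural map $J_{Z'}(M)\to J_Z(M)$ is multiplicative. Moreover $J_B(M)=\End(M)$.

For $b\in B$ with closure $Z$, let $M_b^*$ and $M_b^!$ be the generic stalks of $i^*M$ and $i^!M$. We call them the \emph{stalk} and the \emph{costalk} of $M$ at $b$. The morphism $\iota_b\colon M_b^!\to M_b^*$ makes $J_b(M):=\Hom(M_b^*,M_b^!)$ an algebra in the same way. An algebra is \emph{nil} if all its elements are nilpotent.

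\begin{lemma}\label{lem:J}
Let $M\in\Chow(B)$ and let $Z\subset B$ be closed.
\begin{itemize}
\item[(i)] If $Z=\overline{\{b\}}$, then $J_Z(M)\to J_b(M)$ is onto. Each element of its kernel comes from $J_{Z'}(M)$ for some closed $Z'\subsetneq Z$.
\item[(ii)] If $J_b(M)$ is nil for all $b\in Z$, then $J_Z(M)$ is nil.
\item[(iii)] If $M$ is a minimal extension of an irreducible representation and $b$ is not the generic point of its support, then $J_b(M)$ is nil.
\end{itemize}
\end{lemma}

\begin{proof}
The motive $i^*M$ has weights $\leq0$ and $i^!M$ has weights $\geq0$. So \eqref{eq:exact} applies to them on $Z$. With continuity, this gives (i).

For (ii), let $x\in J_Z(M)$. Some power of $x$ vanishes at the generic points of $Z$, hence on a dense open. That power comes from $J_{Z'}(M)$ with $Z'\subsetneq Z$, and we conclude by noetherian induction.

For (iii), we may assume that $b$ lies in the support. Lift a given element of $J_b(M)$ to $x\in J_Z(M)$, where $Z=\overline{\{b\}}$. The image of $x$ in $\End(M)$ vanishes outside $Z$, so it is nilpotent. Thus some power $y$ of $x$ has image zero in $\End(M)$. Then $\iota\circ y\circ\iota=0$, and so $y\cdot y\cdot y=0$.
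\end{proof}

\begin{theorem}\label{thm:aux}
Let $M\in\Chow(B)$. Suppose that, for every $b\in B$, the product of any two elements of $J_b(M)$ is elementary. Then $M$ is a finite direct sum of objects $I(Z,\rho)\{-a\}$, with $Z\subset B$ integral and closed and $\rho$ irreducible.
\end{theorem}

\begin{proof}
Assume that $M\neq0$. We first split off one summand. Since $\End(M)$ is not nil, Lemma \ref{lem:J}(ii) gives a point $b$ such that $J_b(M)$ is not nil. Choose such a point whose closure $Z$ has minimal dimension. Then $J_{Z'}(M)$ is nil for every closed $Z'\subsetneq Z$. So $J_Z(M)\to J_b(M)$ is onto with nil kernel.

Take $x\in J_b(M)$ which is not nilpotent. Write $x\cdot x=u_0v_0$, with $v_0\colon M_b^*\to A_0$, $u_0\colon A_0\to M_b^!$ and $A_0$ pure Artin--Tate. The endomorphism $v_0\iota_bu_0$ of $A_0$ is not nilpotent. By Fitting's lemma it restricts to an automorphism of a non-zero summand of $A_0$. Passing to a simple summand $A=\rho\{-a\}$ of the latter, we obtain morphisms
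$$u\colon A\to M_b^!,\qquad v\colon M_b^*\to A,\qquad\text{with }v\iota_bu=\id_A .$$
Then $uv$ is an idempotent of $J_b(M)$. Idempotents lift modulo nil ideals, so $uv$ lifts to an idempotent of $J_Z(M)$. Its image in $\End(M)$ is a projector. Let $I$ be the corresponding summand of $M$.

The motive $I$ vanishes outside $Z$. Thus $i^*I=i^!I$ lies in $\Chow(Z)$. Its generic stalk is the image of the projector $\iota_buv$, which is $A$. An endomorphism of $I$ vanishing at $b$ vanishes outside some closed $Z'\subsetneq Z$. As an endomorphism of $M$ it comes from $J_{Z'}(M)$, so it is nilpotent. Hence $I=I(Z,\rho)\{-a\}$.

The hypothesis passes to summands of $M$, so we can repeat the construction on a complement of $I$. Each summand obtained has non-zero $\ell$-adic realization. The realization of $M$ has a finite-dimensional endomorphism algebra, which bounds the number of non-zero orthogonal idempotents. So the process stops.
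\end{proof}

\section{Proof of Theorem \ref{thm:main}}
Put $M=f_*\one_X$. Let $b\in f(X)$ have closure $i\colon Z\to B$. Let $F$ be the fiber of $f$ over the perfect closure of $k(b)$. We claim that
\begin{equation}\label{eq:stalks}
M_b^*\simeq h(F),\qquad M_b^!\simeq M(F)\{-c_b\}.
\end{equation}
The first isomorphism is proper base change. For the second, let $f_Z$ be the restriction of $f$ over $Z$. Since $\one_X=\omega_X\{-\dim X\}$, we have $i^!M\simeq f_{Z*}f_Z^!\omega_Z\{-\dim X\}$. Moreover $\omega_Z\simeq\one\{\dim Z\}$ on the smooth locus of $Z$. This proves the claim.

\begin{lemma}\label{lem:key}
Let $F$ be a proper scheme of dimension $e$ over a perfect field $K$, and let $c$ be an integer. Suppose that $\CH_i(F_{\overline K})$ is constant for $c-e\leq i<c/2$. Then $x\iota y$ is elementary for all morphisms $x,y\colon h(F)\to M(F)\{-c\}$ and $\iota\colon M(F)\{-c\}\to h(F)$.
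\end{lemma}

\begin{proof}
Let $F_1,F_2$ be proper over $K$, let $K'/K$ be finite, and take $\xi_1\in\CH_{c-i}(F_{1,K'})$ and $\xi_2\in\CH_i(F_{2,K'})$. Under \eqref{eq:cycles}, the push-forward of $\xi_1\times\xi_2$ to $F_1\times F_2$ is the composite
$$h(F_1)\xrightarrow{\ \xi_1\ }M(\Spec K')\{i-c\}\xrightarrow{\ \xi_2\ }M(F_2)\{-c\}.$$
Indeed, by naturality and alterations it suffices to check this for smooth projective $F_1$ and $F_2$, where it is the composition law for correspondences. So such push-forwards are elementary. In particular, $0$-cycles on $F_1\times F_2$ are elementary.

Now work over $\overline K$. Let $\Gamma\subset F\times F$ be a subvariety of dimension $c$, and let $W$ be its first projection. Suppose that $\dim W>c/2$. The generic fiber of $\Gamma\to W$ has dimension $i=c-\dim W$, and $c-e\leq i<c/2$. Base change along algebraic extensions is injective on rational Chow groups. So, by hypothesis, the class of this generic fiber comes from some $\xi\in\CH_i(F_{\overline K})$. By localization, $[\Gamma]-[W]\times\xi$ is supported on $W'\times F$ with $\dim W'<\dim W$. By induction, every class in $\CH_c((F\times F)_{\overline K})$ is a sum of product classes and of a cycle whose first projection has dimension $\leq c/2$.

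Apply this to $x\in\CH_c(F\times F)$. The resulting relation holds over a finite extension of $K$. Push it forward to $K$ and divide by the degree. We find that, modulo elementary morphisms, $x$ factors through $h(W_1)$ with $W_1$ smooth projective of dimension $\leq c/2$. Using the second projection instead, $y$ factors modulo elementary morphisms through $M(W_2)\{-c\}$, with $W_2$ smooth projective of dimension $\leq c/2$.

Hence, modulo elementary morphisms, $x\iota y$ factors through a morphism $M(W_2)\{-c\}\to h(W_1)$. Such a morphism is a cycle class of codimension $c$ on $W_2\times W_1$. That scheme has dimension $\leq c$, so the class is a $0$-cycle and is elementary.
\end{proof}

By \eqref{eq:stalks}, Lemma \ref{lem:key} and Theorem \ref{thm:aux}, we obtain a decomposition over $B$:
\begin{equation}\label{eq:relative}
f_*\one_X\simeq\bigoplus_jI(Z_j,\rho_j)\{-a_j\}.
\end{equation}
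Applying $p_*$ and dualizing gives the formula for $M(X)$, and with it the equivalence of conjectures. At the generic point $b$ of $Z_j$, the motive $\rho_j\{-a_j\}$ is a summand of both motives in \eqref{eq:stalks}. By \eqref{eq:cycles}, $\rho_j^\vee$ occurs in $\CH_{a_j}(X_{\bar b})$ and $\rho_j$ occurs in $\CH_{c_b-a_j}(X_{\bar b})$. Rational representations of finite groups are self-dual, so the proof is complete. \qed

\section{Proof of Theorem \ref{thm:quadric}}
For $r$ even, let $\epsilon_r\in\DM(B_r)$ be the anti-invariant part of the direct image of $\one_{\widetilde B_r}$. Put $a_r:=d-1-r/2$.

\begin{proposition}\label{prop:P}
For every quadric fibration we have $q_*\one\simeq\bigoplus_{i=0}^{d-2}\one\{-i\}\oplus P$, where $P$ vanishes at the points of odd rank and $P|_{B_r}\simeq\epsilon_r\{-a_r\}$ for $r$ even.
\end{proposition}

\begin{proof}
Let $\pi\colon\bbP(E)\to B$ be the projection and put $\zeta=c_1(\cO(1))$. The line bundle $\cO(2)\otimes\pi^*\mathcal L$ is trivial outside $Q$. So its first Chern class $2\zeta+\pi^*c_1(\mathcal L)\colon\one\to\one\{1\}$ factors through the direct image of $\one_Q$. With the projective bundle formula, this gives morphisms
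$$\bigoplus_{i=0}^{d-2}\one\{-i\}\xrightarrow{(\zeta^i)}q_*\one\longrightarrow\pi_*\one\{1\}\longrightarrow\bigoplus_{i=1}^{d-1}\one\{1-i\}.$$
The composite is triangular with diagonal entries $2$, hence invertible. Let $P$ be the complementary summand.

A geometric fiber of rank $r\geq1$ is a cone with vertex $\bbP^{d-r-1}$ over a smooth quadric of dimension $r-2$, which is empty if $r=1$. It is paved by affine spaces, with one cell in each dimension $0,\dots,d-2$. If $r$ is even there is one further cell, of dimension $a_r$. The last two statements also hold for $r=0$. So the geometric stalk of $P$ is $0$ for $r$ odd, and $\one\{-a_r\}$ for $r$ even. Over $B_0$ we have $Q=\bbP(E)$, and the proposition is clear there.

Let $r>0$ be even. On the reduced scheme $B_r$ the polar bilinear form has constant rank $r$, and the quadratic form vanishes on its kernel. This holds also in characteristic $2$, because $r$ is even. The kernel is thus a subbundle, and the quotient carries a non-degenerate form. Let $G\to B_r$ be the scheme of Lagrangian subspaces of the quotient. It is smooth and projective over its Stein factorization $\widetilde B_r$, say of relative dimension $\delta$. The universal maximal linear subspace is a $\bbP^{a_r}$-bundle $\Lambda\to G$ with a morphism to $Q$.

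Pull back to $\Lambda$, multiply by the $\delta$-th power of the Pl\"ucker class of $G$, apply the trace of $\Lambda\to\widetilde B_r$, and project to the anti-invariant part. This defines a morphism $q_*\one|_{B_r}\to\epsilon_r\{-a_r\}$. At a geometric point it is given by a non-zero multiple of $[\Lambda_+]-[\Lambda_-]$, the difference of linear subspaces from the two families. This class is non-zero and has degree zero. So the morphism kills the summands $\one\{-i\}$ and is non-zero on the stalk of $P$. Hence $P|_{B_r}\to\epsilon_r\{-a_r\}$ is an isomorphism at every geometric point, and therefore an isomorphism.
\end{proof}

\subsection*{Item (i)}
We have $h_c(Q)\simeq\bigoplus_{i=0}^{d-2}h_c(B)\{-i\}\oplus p_!P$. By localization along the stratification by rank, $p_!P$ is an iterated extension of the motives $h_c(\widetilde B_r)^-\{-a_r\}$. This proves both implications, and the converse when at most one $B_r$ is non-empty.

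Suppose that every $B_r$ has dimension $\leq2$ and that $\rS(Q)$ holds. The closed set $C=\bigcup_r(\overline{B_r}\setminus B_r)$ has dimension $\leq1$, so $p_!(P|_C)$ is Schur-finite. Hence so is $p_!(P|_{B\setminus C})$. The sets $B_r\setminus C$ are closed and disjoint in $B\setminus C$. Thus $p_!(P|_{B\setminus C})$ is the direct sum of the motives $p_!(\epsilon_r|_{B_r\setminus C})\{-a_r\}$, and each of these is Schur-finite. Since $\dim(B_r\cap C)\leq1$, the conjectures $\rS^-(\widetilde B_r)$ follow.

\subsection*{Item (ii)}
Let $b\in B$ have codimension $s$ and corank $\kappa$, so that $c_b=d-2+s$. By \eqref{eq:stalks}, the costalk of $q_*\one$ at $b$ is the dual of its stalk, twisted by $\{-c_b\}$. It is therefore pure Artin--Tate. The costalk of $\one_B$ is $\one\{-s\}$. Cancelling the Tate summands, we get $P_b^!\simeq(P_b^*)^\vee\{-c_b\}$. So $P_b^*=P_b^!=0$ if the rank is odd. If the rank is even, with associated character $\epsilon_b$, then
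\begin{equation}\label{eq:Pstalks}
P_b^*\simeq\epsilon_b\Big\{-\frac{d-2+\kappa}2\Big\},\qquad P_b^!\simeq\epsilon_b\Big\{-\frac{d-2+2s-\kappa}2\Big\}.
\end{equation}
Theorem \ref{thm:aux} applies to $P\in\Chow(B)$. If $I(Z,\rho)\{-a\}$ is a summand and $b$ is the generic point of $Z$, then $\rho\{-a\}$ is a summand of both motives \eqref{eq:Pstalks}. Hence $Z$ is relevant, $\rho=\epsilon_Z$ and $2a=d-2+\codim Z$. Since $P_b^*$ is simple, each $Z$ occurs at most once.

It remains to show that every relevant $Z$ occurs. Let $b$ be its generic point. It suffices to prove that $\iota_b\colon P_b^!\to P_b^*$ is non-zero. Indeed, $\iota_b$ is then invertible, so $J_b(P)$ is not nil. Exactly one summand $I$ of $P$ has non-zero stalk at $b$, and $J_b(I)=J_b(P)$ because $\iota_b$ is invertible. By Lemma \ref{lem:J}(iii), the support of $I$ is $Z$.

Let $\cP$ be the $\ell$-adic realization of $P$ on $B_{\bar k}$. It is a summand of $Rq_*\bbQ_\ell$. By the decomposition theorem \cite[\S\S5.3--5.4 and 6.1--6.2]{BBD}, it is a direct sum of shifted intersection complexes. Let $y$ be a generic point of $Z_{\bar k}$, and choose a summand with non-zero stalk at $y$. Let $y'$ be the generic point of the support of this summand.

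At $y'$ the stalk and costalk of the summand coincide. By \eqref{eq:Pstalks} over $\bar k$, the corank at $y'$ equals $\codim y'$, and the summand lies generically in degree $d-2+\codim y'$. If $y\neq y'$, the support condition for intersection complexes puts its stalk at $y$ in degrees $<d-2+\codim y$. But $Z$ is relevant, so the stalk of $\cP$ at $y$ lies in degree exactly $d-2+\codim y$. Thus $y=y'$. The map from the costalk to the stalk of $\cP$ at $y$ is therefore non-zero. By continuity, $\iota_b\neq0$.

Applying $p_*$ to the resulting decomposition of $q_*\one$ and dualizing finishes the proof. \qed

\begin{proof}[Proof of Corollary \ref{cor:threefolds}]
A relevant $Z$ has $\codim Z\equiv d\pmod 2$. If $d$ is even, $B$ is relevant by generic smoothness. The relevant $Z$ not named in the statement have dimension $\leq1$, so $\rS(Z,\epsilon_Z)$ holds for them.

Each remaining $Z$ has dimension $\leq3$. By Proposition \ref{prop:IM}(i), the anti-invariant part of the direct image of $\one_{\widehat Z}$ is $I(Z,\epsilon_Z)\oplus N$, with $N$ generically zero. By Proposition \ref{prop:IM}(iii) and $\rS_1$, the motive $p_*N$ is Schur-finite. So $\rS(Z,\epsilon_Z)\Leftrightarrow\rS^-(\widehat Z)$. For $Z=B$ we have $I(B,\bbQ)=\one_B$, and the same argument shows that the invariant part of $M(\widehat B)$ is Schur-finite if and only if $M(B)$ is.
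\end{proof}

\section{Proof of Theorem \ref{thm:intersection}}
Let $Y\subset\bbP^{d-1}$ be an intersection of $m$ quadrics. Their linear combinations define a quadric fibration $Q\to\bbP^{m-1}$. The complement of $Q$ in $\bbP^{m-1}\times\bbP^{d-1}$ is an $\bbA^{m-1}$-bundle over $\bbP^{d-1}\setminus Y$ (the Cayley trick). Hence
\begin{equation}\label{eq:Cayley}
\rS(Y)\Leftrightarrow\rS(Q).
\end{equation}
If the generic rank is odd, every $B_r$ has dimension $\leq m-2$. So Theorem \ref{thm:quadric}(i) gives (c)$\Rightarrow$(b) in item (i), as well as the last assertion of the theorem.

Assume (c) of item (ii). Taking $f=g^2$ gives the conjecture for every hypersurface $g=0$ in $\bbA^{m-1}$. Taking cylinders, we get it for hypersurfaces in smaller affine spaces. Every variety is birational to a hypersurface, so $\rS_{m-2}$ follows by induction on the dimension. If some $B_r$ is dense, then $\widetilde B_r$ is birational to a hypersurface $y^2=f$. Theorem \ref{thm:quadric}(i) now gives (b).

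In both items (b) implies (a). For item (i), note that a smooth complete intersection over $\bbC$ has generic rank $d$, by Bertini's theorem.

It remains to prove (a)$\Rightarrow$(c). We may assume that $k$ is countable, algebraically closed and of characteristic zero. Then $k(t)$ embeds in $\bbC$, so (a) holds over $k(t)$. Call a morphism of $\DM(k)$ \emph{small} if it factors through a Schur-finite object. For smooth $U$, let $\phi_U\colon h_c(U)\to h(U)$ be the canonical morphism.

\begin{lemma}\label{lem:small}
Let $U$ be smooth of pure dimension $n$.
\begin{itemize}
\item[(i)] Assume $\rS_{n-1}$. If a direct summand of the morphism $\phi_U$ is small, then its source is Schur-finite.
\item[(ii)] Let $g\colon\cX\to\bbA^1$ be projective. Suppose that $U$ is open in the fiber $\cX_0$ and that $g$ is smooth along $U$. If the conjecture holds for the generic fiber of $g$, then $\phi_U$ is small.
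\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose a smooth compactification $\overline U$. Then $\phi_U$ is the composite of $h_c(U)\to h(\overline U)$ and of its twisted dual. Both have Schur-finite cones, by $\rS_{n-1}$. In the Verdier quotient by the Schur-finite objects, the given summand is therefore both invertible and zero. So its source vanishes in the quotient.

(ii) We use Ayoub's nearby cycles functors $\Psi_g\colon\DM(\cX\setminus\cX_0)\to\DM(\cX_0)$. They commute with smooth pull-back and projective push-forward, and $\Psi_{\id}$ is unital and symmetric monoidal; see \cite[\S3.5]{Ayoub} and \cite[\S4]{Ayoub2}.

Let $j\colon U\to\cX_0$ be the inclusion. Then $j^*\Psi_g\one\simeq\one$, so the morphism $j_!\one\to j_*\one$ factors through $\Psi_g\one$. Hence $\phi_U$ factors through $p_*\Psi_g\one\simeq\Psi_{\id}(g_*\one)$. By hypothesis and continuity, some $S_\lambda(g_*\one)$ vanishes on a punctured Zariski neighborhood of $0$. Therefore $S_\lambda(\Psi_{\id}(g_*\one))\simeq\Psi_{\id}(S_\lambda(g_*\one))=0$.
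\end{proof}

Put $n=m-1$. The next lemma is a form of the standard linearization trick; compare \cite{HMV}.

\begin{lemma}\label{lem:linear}
Let $f\in k[x_1,\dots,x_n]$. There are quadratic forms $q_0,\dots,q_n$ over $k$, in $2N+1>m$ variables, such that $q_0+\sum_ix_iq_i$ is isometric over $k[x_1,\dots,x_n]$ to $fu^2+\sum_{l=1}^Nv_lw_l$.
\end{lemma}

\begin{proof}
Write $f=\sum_\mu f_\mu\mu$, where $\mu$ runs over all monomials of degree at most $\max(1,\deg f)$. For each $\mu\neq1$ choose a factorization $\mu=x_{i(\mu)}\mu'$. Take variables $u_\mu$ for all $\mu$, and $v_\mu$ for $\mu\neq1$. Put $w_\mu=u_\mu-x_{i(\mu)}u_{\mu'}$. The form
$$u_1\sum_\mu f_\mu u_\mu+\sum_{\mu\neq1}v_\mu w_\mu$$
has degree $\leq1$ in $x$. The passage from $(u_\mu)$ to $(u_1,(w_\mu))$ is unitriangular, and $u_\mu\equiv\mu u_1$ modulo the $w$'s. So the form equals $fu_1^2+\sum_{\mu\neq1}(v_\mu+c_\mu u_1)w_\mu$ for some polynomials $c_\mu$.
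\end{proof}

\subsection*{Item (i), (a)$\Rightarrow$(c)}
Let $f$ be a non-zero polynomial, and let $V\subset\bbA^n$ be an open such that the scheme $W=V\cap\{f=0\}$ is smooth. We claim that $\phi_W$ is small.

Take forms $q_i$ as in Lemma \ref{lem:linear}. Choose forms $q_0',\dots,q_n'$ defining a smooth complete intersection in $\bbP^{2N}$. Let $\cX\subset\bbP^n\times\bbP^{2N}\times\bbA^1$ be defined by
$$\sum_{i=0}^nx_i\big((1-t)q_i+tq_i'\big)=0 .$$
Over $k(t)$ the forms $(1-t)q_i+tq_i'$ define a smooth complete intersection. By (a) and \eqref{eq:Cayley}, the conjecture holds for the generic fiber of $\cX\to\bbA^1$. The part $U$ of $\cX_0$ over $V$ is isomorphic to the smooth hypersurface $fu^2+\sum v_lw_l=0$ of $V\times\bbP^{2N}$. So $\phi_U$ is small by Lemma \ref{lem:small}(ii).

The fibration $U\to V$ has odd rank outside $W$. On $W$ it has rank $2N$ and trivial double cover. By Proposition \ref{prop:P}, its motive $P$ is the direct image of $\one_W\{-N\}$. Thus $\phi_W\{-N\}$ is a direct summand of $\phi_U$, which proves the claim.

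We now prove $\rS_j$ for $j\leq n-1$ by induction on $j$. Given $\rS_{j-1}$, it suffices to find, for each variety $X$ of dimension $j$, one birational model satisfying the conjecture. Write $k(X)=k(x_1,\dots,x_j,\theta)$. After adding a general constant to $\theta$, we have $\theta\neq0$ and the conjugates of $\theta$ have distinct cubes. Then $\theta^3$ is also a primitive element. Let $F(x,z)$ be its irreducible polynomial. Choose an open $V_0\subset\bbA^{j+1}$ such that $X^\circ=V_0\cap\{F=0\}$ is non-empty and smooth, and $\theta$ is a unit on $X^\circ$.

Put $s=n-1-j$ and $G=y_0^3+\dots+y_s^3$. Let $\Theta\subset\bbA^{s+1}$ be the smooth hypersurface $G=1$. Take $f=F(x,G(y))$, and let $V\subset\bbA^n$ be the inverse image of $V_0$ under $(x,y)\mapsto(x,G(y))$. Rescaling $y$ by $\theta$ identifies $W$ with $X^\circ\times\Theta$. By the claim, $\phi_{X^\circ}\otimes\phi_\Theta$ is small.

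The group $\mu_3$ acts by scaling on $\Theta$. The action extends to the Fermat cubic $\overline\Theta\subset\bbP^{s+1}$ and is trivial on the boundary. Let $R$ be the complement of the invariant part of $h(\overline\Theta)$. By localization and duality, the non-invariant part of $\phi_\Theta$ is isomorphic to $\id_R$. The motive $R$ is Schur-finite, because the motive of a Fermat hypersurface is a summand of a sum of twisted motives of products of curves \cite{SK}. Since $\mu_3$ acts freely on $\Theta$, the Euler characteristic of $R$ is
$$\tfrac23\chi(\Theta)=\tfrac23\big(1+(-1)^s2^{s+1}\big)\neq0 .$$
So $\one$ is a summand of $R\otimes R^\vee$. Therefore $\phi_{X^\circ}$ is a summand of the small morphism $(\phi_{X^\circ}\otimes\id_R)\otimes\id_{R^\vee}$. Lemma \ref{lem:small}(i) gives $\rS(X^\circ)$.

\subsection*{Item (ii), (a)$\Rightarrow$(c)}
By item (i), $\rS_{n-1}$ holds. Let $f\neq0$, put $V=\{f\neq0\}$, and let $\widetilde V\to V$ be the cover $y^2=f$. Repeat the construction of $\cX$ with one more variable $w$, replacing $q_0$ by $q_0-w^2$. Over $V$ the special fiber is the smooth quadric fibration $fu^2-w^2+\sum v_lw_l=0$, whose double cover is $\widetilde V$. By Proposition \ref{prop:P} and Lemma \ref{lem:small}(ii), the anti-invariant part of $\phi_{\widetilde V}$ is small. So $\rS^-(\widetilde V)$ holds by Lemma \ref{lem:small}(i). The conjectures for $\{f=0\}$ and for $V$ follow from $\rS_{n-1}$. Together these give the conjecture for the hypersurface $y^2=f$. \qed

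\section{Proof of Theorem \ref{thm:Pezzo}}
The scheme $B$ is smooth, by faithfully flat descent of regularity. Each geometric fiber is the image of an iterated blow-up of $\bbP^2$, so all its Chow groups are constant. Hence we have the decomposition \eqref{eq:relative} of $f_*\one_T$.

The Chow groups of the geometric generic fiber are $\bbQ$, $\nu$ and $\bbQ$. So the summands with support $B$ add up to $\one_B\oplus I(B,\nu)\{-1\}\oplus\one_B\{-2\}$.

Suppose that there is a further summand $I(Z,\rho)\{-a\}$, and let $b$ be the generic point of $Z$. Then $c_b=2+\codim Z\geq3$. Through the stalk and costalk \eqref{eq:stalks}, this summand contributes non-zero direct summands to $\CH_a(T_{\bar b})$ and to $\CH_{c_b-a}(T_{\bar b})$, respectively. So one of $a$ and $c_b-a$ equals $2$. Since the fiber is irreducible, $\CH_2(T_{\bar b})=\bbQ$. In the stalk this group is already accounted for by $\one_B\{-2\}$. In the costalk it is accounted for by $\one_B$, whose costalk is $\one\{2-c_b\}$. This is a contradiction, so there is no further summand. Applying $p_*$ and dualizing gives the theorem. \qed

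\end{document}
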